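\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=1.15in,vmargin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\kb}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
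\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Cyclic quotients not covered by the Hermitian curve]
{Cyclic quotients of the Hu--Ma--Wang maximal curves\\
not covered by the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Ma and Wang constructed $\F_{q^{2n}}$-maximal curves
$T_{q,n,r}$, $1\le r\le n$, and proved that the Hermitian curve
$\HH_{q^n}$ covers $T_{q,n,r}$ exactly when $r\mid n$.
We extend this criterion to the cyclic quotients
\[
 T_L:\quad z^L=t(1-t)^{q^r-1},\qquad L\mid(q-1)(q^n+1).
\]
Let $m$ be the ramification index above $t=1$. If the $m$-th roots
of unity generate $\F_{q^{2n}}$ and $T_L$ has gonality at least
$240$, then $\HH_{q^n}$ covers $T_L$ if and only if $r\mid n$ or
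$L\mid q^n+1$. The proof places no restriction on the degree of
the covering. For every fixed $q>2$ and infinitely many $n$, it
applies to quotients of genus $O(n)$, whereas $T_{q,n,r}$ has genus
of order $q^{n+1}$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A curve of genus $g$ over $\F_{Q^2}$ has at most $Q^2+1+2gQ$
rational points, and it is maximal when equality holds.
The basic example is the Hermitian curve $\HH_Q:b^Q+b=a^{Q+1}$.
Every curve that it covers over $\F_{Q^2}$ is again maximal, by an
observation of Serre \cite[Proposition~6]{Lachaud1987}.
Giulietti and Korchm\'aros \cite{GK2009} found the first maximal
curves which do not arise in this way. Further examples are given
in \cite{TTT2016,BMN2026}. Ma and Wang \cite{MW2026} added a new
family and, for $q>2$, the curves of \cite{GGS2010,BM2018}.
Hu, Ma and Wang \cite{HMW2026} then constructed a three-parameter
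family $T_{q,n,r}$ and decided which of its members are covered
by $\HH_Q$.

These arguments begin with the Hurwitz bound
$\nu\le(Q+1)(Q-2)/(2g-2)$ for the degree of a separable covering.
The polynomial representation used in \cite{MW2026,HMW2026}
requires $\nu<Q$. A later theorem of Ma and Wang
\cite[Theorem~B]{MW2026b} shows that the covering is Galois if
$\nu\le Q/3$. The Hurwitz bound gives these inequalities only when
$g$ is at least of the order of $Q$. Some quotients of the
Giulietti--Korchm\'aros curve of smaller genus are treated in
\cite[Proposition~21.2]{MW2026b}.

The cyclic quotients of $T_{q,n,r}$ can have much smaller genus,
and the Hurwitz bound then allows degrees of order $Q^2$.
In this paper we extend the covering criterion of \cite{HMW2026}
to these quotients, under two explicit arithmetic conditions.

\subsection{Our results}

Curves are nonsingular, projective and geometrically irreducible,
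and a covering is any nonconstant morphism.
Let $q>2$ be a power of a prime $p$, let $n\ge2$ and
$1\le r\le n$, and put
\[
 Q=q^n,\qquad N=Q+1,\qquad M=(q-1)N,\qquad A=q^r,\qquad k=\F_{Q^2}.
\]
Fix $\eta\in k^*$ with $\eta^Q=-\eta$. For $L\mid M$, let $T_L$ be
the curve with function field
\begin{equation}
\label{eq:model}
 k(t,z),\qquad z^L=\eta^{1-A}t(1-t)^{A-1}.
\end{equation}
Then $T_M=T_{q,n,r}$ by \cite[(2.5)]{HMW2026}. This curve is maximal
over $k$, and it is covered by $\HH_Q$ if and only if $r\mid n$
\cite[Theorems~1.1 and~1.2]{HMW2026}. Each $T_L$ is a cyclic
quotient of $T_M$ and hence maximal. If $1<r<n$ and
$(A-1)/(q-1)$ is prime to $N$, there are no other Galois quotients
\cite[Corollary~5.4]{HMW2026}.

Put
\begin{equation}
\label{eq:em}
 e=\gcd(L,A-1),\qquad m=L/e.
\end{equation}
Thus $m$ is the ramification index above $t=1$, and $T_L$ has genus
$e(m-1)/2$. Let $\gamma$ be the least value of
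$\|(\alpha,\beta)\|=\max(|\alpha|,|\beta|,|\alpha-\beta|)$ on the
nonzero elements of the lattice
\begin{equation}
\label{eq:lattice}
 \Lambda=\{(\alpha,\beta)\in\mathbb Z^2:\alpha\equiv A\beta\pmod L\}.
\end{equation}
By Lemma~\ref{lem:monomials}, $\gamma$ is at least the gonality of
$T_L$ over an algebraic closure $\kb$, and $\gamma\ge\min(e,m)$.
We write $\mu_m$ for the group of $m$-th roots of unity.

\begin{theorem}
\label{thm:main}
Assume that
\begin{equation}
\label{eq:range}
 k=\F_p(\mu_m),\qquad \gamma\ge240.
\end{equation}
Then $T_L$ is covered by $\HH_Q$ over $\kb$ if and only if
$r\mid n$ or $L\mid N$. In these cases there is a Galois covering
defined over $k$.
\end{theorem}

The first condition in \eqref{eq:range} holds whenever
$m>Q^{1/3}+1$. It holds for every $m>2$ when $\log_pQ$ is a power
of two. We record three consequences.

\begin{corollary}
\label{cor:sqrt}
Suppose that $\min(q^r,q^{n-r})\ge240$ and $m>240\sqrt Q$.
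Then $T_L$ is covered by $\HH_Q$ over $\kb$ if and only if
$r\mid n$ or $L\mid N$.
\end{corollary}

The second concerns the quotients of the curves of Abd\'on, Bezerra
and Quoos \cite{ABQ2009}. The largest exponent
$m=(q^n+1)/(q+1)$ is treated in \cite[Corollary~1.3]{HMW2026}.

\begin{corollary}
\label{cor:ABQ}
Let $q\ge16$, let $n\ge3$ be odd, and let $m\ge240$ be a divisor of
$(q^n+1)/(q+1)$ with $k=\F_p(\mu_m)$. Then the maximal curve
$z^m=x^{q^2}-x$ is not covered by $\HH_{q^n}$ over $\kb$.
\end{corollary}

\begin{corollary}
\label{cor:log}
For each prime power $q>2$ there is a constant $c_q$ with the
following property. For infinitely many $n$, some $T_{q,n,r}$ has a
cyclic quotient of genus at most $c_qn$ which is not covered by
$\HH_{q^n}$ over $\kb$.
\end{corollary}

Theorem~\ref{thm:main} does not settle every quotient. The criterion
is false without the first condition in \eqref{eq:range}, by
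Remark~\ref{rem:larger}, and we have not determined what replaces it.
We do not know whether the second condition can be removed, as it
can for $L=M$ by \cite{HMW2026}. The constant $240$ is not optimized.

\subsection{Methods}

A covering $\HH_Q\to T_L$ gives two functions on $\HH_Q$ whose
degrees are small compared with $Q^2$. They extend to rational
functions of small degree on $\PP^2$, by the known description of
pencils on plane curves \cite{GR1991,Lazarsfeld1997}.
Tangent lines meet $\HH_Q$ with multiplicity at least $Q$, a fact
that is also central in \cite{HMW2026,MW2026b}. A Wronskian argument
in the spirit of \cite{GV1987} then shows that the extension of
$(t:-1:1-t)$ is given by three linear forms whose coefficients are
$p$-th powers. Such forms are familiar from nonreflexive plane
curves \cite{Hefez1989}.

The three forms define a moving triangle. The Kummer equation
imposes congruences on the inseparable degrees of its vertices.
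If the triangle is not constant, the smallest of these degrees is
$A$, and we show that one of the other vertices is constant.
The main tool is a recurrence on polynomial tensors which divides
the Frobenius exponent by $A$ at each step and can then stop only
at $1$. It replaces the coefficient recurrence of
\cite[Section~4.4]{HMW2026}. In one variable it resembles the
analysis of minimal value set polynomials in \cite{Mills1964}.

\subsection{Organization}
Section~\ref{sec:quotients} describes the quotients and constructs
the coverings. Section~\ref{sec:tensors} establishes the recurrence,
and Section~\ref{sec:extension} extends a covering to the plane.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:noncover}
and the corollaries in Section~\ref{sec:small}.

\section{The cyclic quotients}
\label{sec:quotients}

We follow \cite{Stichtenoth2009} for function fields.
Over $\kb$ we rescale $z$ and omit the constant in \eqref{eq:model}.

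\subsection{Genus and monomials}

The extension $k(t,z)/k(t)$ is totally ramified at $0$ and $\infty$,
has ramification index $m$ at $1$, and is unramified elsewhere.
Therefore
\begin{equation}
\label{eq:genus}
 2g(T_L)-2=L-e-2.
\end{equation}
The integer $m$ is the additive order of $A-1$ modulo $L$.
Since $M\mid(A-1)N$, we have $m\mid N$.

Suppose that $m>2$. As $Q\equiv-1\pmod m$, the order of $p$ modulo
$m$ is an even number $2s$, with $m\mid p^s+1$ and $Q=p^{sj}$ for
an odd $j$. The equality $k=\F_p(\mu_m)$ means that $j=1$.
This proves the assertions following Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:monomials}
For $(\alpha,\beta)\in\Lambda$ put
$f_{\alpha,\beta}=z^\beta(1-t)^{(\alpha-A\beta)/L}$.
This defines a homomorphism $\Lambda\to\kb(T_L)^*$ with
\[
 f_{A,1}=z,\qquad f_{L,L}=t,\qquad f_{L,0}=1-t,\qquad
 \deg f_{\alpha,\beta}=\|(\alpha,\beta)\|.
\]
We have $\min(e,m)\le\gamma\le\min(A,m)$ and $L\ge3\gamma^2/4$.
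The lattice $\Lambda$ has a basis whose elements have norm at most
$4L/(3\gamma)$.
\end{lemma}
\begin{proof}
The degree follows from
$f_{\alpha,\beta}^L=t^\beta(1-t)^{\alpha-\beta}$.
The lattice contains $(A,1)$ and $(m,m)$. Each of its elements
satisfies $e\mid\alpha-\beta$, and $m\mid\beta$ if $\alpha=\beta$.
This gives the bounds on $\gamma$. The unit ball has area $3$ and
$\Lambda$ has index $L$. By Minkowski's second theorem, the product
of the two successive minima is at most $4L/3$. In rank two the
minima are attained by a basis.
\end{proof}

\subsection{Hermitian subcovers}

\begin{proposition}
\label{prop:covers}
If $r\mid n$ or $L\mid N$, there is a $k$-Galois covering
$\HH_Q\to T_L$.
\end{proposition}
\begin{proof}
Let $r\mid n$ and put $d=(A-1)N/L$. We use the construction of
\cite[Proposition~2.5]{HMW2026}. On the model
$Y^N=\eta^{-1}(X-X^Q)$ of $\HH_Q$, set
\[
 U=X+X^A+\cdots+X^{Q/A},\qquad t=U^{A-1},\qquad z=Y^d.
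\]
Then $\eta Y^N=U(1-t)$. Hence \eqref{eq:model} holds and
$[k(X,Y):k(t,z)]\le dQ/A$. The $dQ/A$ automorphisms
$(X,Y)\mapsto(\omega^NX+\beta,\omega Y)$, where $\omega^d=1$ and
$\beta\in\ker\Tr_{\F_Q/\F_A}$, are defined over $k$ and fix $t,z$.

Let $L\mid N$. Since $\eta^{1-A}\in\F_Q^*$, there is $\omega\in k$
with $\omega^N=\eta^{1-A}$. On the model $X^N+Y^N=1$, take $t=X^N$
and $z=(\omega XY^{A-1})^{N/L}$. This covering is Galois because
$k(X,Y)/k(t)$ is.
\end{proof}

\begin{remark}
\label{rem:larger}
Let $j$ be odd and $r'\equiv r\pmod{2n}$. Over $\kb$, the curve
$T_{q,n,r}$ is the quotient of $T_{q,jn,r'}$ with
$L=(q-1)(q^n+1)$. If $r/\gcd(n,r)$ is odd,
Proposition~\ref{prop:covers} therefore shows that $T_{q,n,r}$ is a
Galois quotient of $\HH_{q^{\operatorname{lcm}(n,r)}}$.
We do not know whether any Hermitian curve covers $T_{q,n,r}$ when
$r/\gcd(n,r)$ is even.

For example, $T_{q,4,3}$ is a quotient of $T_{q,12,11}$ and is
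covered by $\HH_{q^{12}}$, although $11\nmid12$ and
$L\nmid q^{12}+1$. Here $\gamma\ge q-1$. Thus the first condition in
\eqref{eq:range} cannot be omitted.
\end{remark}

\section{A recurrence on polynomial tensors}
\label{sec:tensors}

From now on we work over $\kb$. Let $\bx=(a,b,c)$ be homogeneous
coordinates on $\PP^2$. For a power $\kappa\ge1$ of $p$, put
\[
 \vy_\kappa=(-a^\kappa,c^\kappa,b^\kappa).
\]
The Hermitian curve is defined by the form $F=\vy_Q\cdot\bx$.
The letter $\Gamma$ denotes an irreducible form, taken up to a
constant. For a nonzero homogeneous rational function $\zeta$,
let $\sigma(\zeta)$ be the sum of $\deg\Gamma$ over all $\Gamma$
with $\ord_\Gamma\zeta\ne0$. We fix
\[
 \eps=1/22.
\]

\subsection{Heights and levels}

A \emph{tensor} of order $j$ is an array $V=(V_{i_1\cdots i_j})$,
with indices in $\{1,2,3\}$, of homogeneous rational functions of a
common degree. A vector is a tensor of order one.
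The products $\bu\cdot V$ and $\bu\times V$ act on the first index,
and $V\cdot\bu$ acts on the last. The gradient $\nabla V$ adds a
last index, and $V^{[P]}$ is the entrywise $P$-th power.
The \emph{left rank} and \emph{right rank} of $V$ are its ranks as a
$3\times3^{j-1}$ and as a $3^{j-1}\times3$ matrix.

A tensor is \emph{primitive} if its entries are forms without a
common factor. Each nonzero $V$ is proportional to a primitive
tensor $V_0$, unique up to a constant. The \emph{height} of $V$ is
$\deg V_0$. Its \emph{level} $\lev V$ is the largest power $P$ of
$p$ such that the entries of $V_0$ are $P$-th powers, with
$\lev V=\infty$ if $V_0$ is constant. A finite level is at most the
height. We write $\partial$ for a partial derivative.
If $V_0$ has level one, then some $\partial V_0$ is nonzero, and by
its degree it is not proportional to $V_0$.

\begin{lemma}
\label{lem:frobenius}
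Let $\kappa$ be a power of $p$.
\begin{enumerate}
\item If a polynomial $R(\bx,\vy)$ has degree less than $\kappa$ in
$\bx$ and $R(\bx,\vy_\kappa)=0$, then $R=0$.
\item Let $\bu$ be a vector of forms of degree less than $\kappa$.
A form dividing $\vy_\kappa\times\bu$ divides $\bu$.
If $\bv,\bv'$ are vectors of forms with $\deg\bv+\deg\bv'<\kappa$,
every common divisor of $\vy_\kappa\cdot\bv$ and
$\vy_\kappa\cdot\bv'$ divides $\bv\times\bv'$.
\item Let $\bv$ be primitive, of level one and degree $d<\kappa/2$.
The distinct multiple factors of $\vy_\kappa\cdot\bv$ have total
degree at most $2d$. Its simple factors have total degree at least
$\kappa-3d$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), distinct monomials remain distinct after substitution.

For (2), let $H$ divide $\vy_\kappa\times\bu$. Since $\vy_\kappa$
has no zero, the quotients of corresponding entries of $\bu$ and
$\vy_\kappa$ glue to a section of $\mathcal O(\deg\bu-\kappa)$ on
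the scheme $H=0$. Line bundles on $\PP^2$ have no first cohomology,
so this section lifts to $\PP^2$ and is zero. Hence $H$ divides
$\bu$. The second assertion follows from
\begin{equation}
\label{eq:triple}
 \vy_\kappa\times(\bv\times\bv')
 =(\vy_\kappa\cdot\bv')\bv-(\vy_\kappa\cdot\bv)\bv'.
\end{equation}

For (3), put $C=\vy_\kappa\cdot\bv$ and choose $\partial$ with
$\bv\times\partial\bv\ne0$. As $\kappa>1$, we have
$\partial C=\vy_\kappa\cdot\partial\bv$. By (2),
$\sum_{\Gamma\mid C}(\ord_\Gamma C-1)\deg\Gamma\le2d$.
The multiple factors therefore contribute at most $4d$ to
$\deg C=\kappa+d$.
\end{proof}

\begin{lemma}
\label{lem:level}
If $V$ has left rank at least two and height less than $\kappa/2$,
then $\lev(\vy_\kappa\cdot V)=\min(\lev V,\kappa)$.
\end{lemma}
\begin{proof}
Take $V$ primitive. After extracting roots, we may assume that the
minimum is one. If $\kappa=1$, then $V$ is constant and
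$\vy_1\cdot V$ is primitive of degree one.

Let $\kappa>1$ and $\lev V=1$, and suppose that
$\lev(\vy_\kappa\cdot V)>1$. Then $\vy_\kappa\cdot\partial V$ is a
multiple of $\vy_\kappa\cdot V$ for each $\partial$.
Apply Lemma~\ref{lem:frobenius}(1) to the $2\times2$ minors
expressing this. It shows that $\vy\cdot\partial V$ is a multiple of
$\vy\cdot V$ for an indeterminate vector $\vy$. By the rank
hypothesis, the entries of $\vy\cdot V$ have no common factor
involving $\vy$. The multiplier is thus independent of $\vy$, and
every $\partial V$ is a multiple of $V$. This contradicts $\lev V=1$.
\end{proof}

\begin{lemma}
\label{lem:linear}
Let $B$ be a tensor of forms which are $P$-th powers, where $P>1$ is
a power of $p$. Then $\nabla(B\cdot\bx)=B$. If $\Gamma^2$ divides
$B\cdot\bx$, then $\Gamma$ divides $B$. If $B$ has right rank at
least two, the distinct $\Gamma$ dividing $B\cdot\bx$ have total
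degree at most $2\deg B/P$.
\end{lemma}
\begin{proof}
The first two assertions are immediate. If $B\cdot\bx=\Gamma Y$, then
$B\equiv Y\otimes\nabla\Gamma$ modulo $\Gamma$. So $\Gamma$ divides
a fixed nonzero $2\times2$ minor of $B$, which is a $P$-th power.
\end{proof}

\subsection{The recurrence}

\begin{proposition}
\label{prop:recurrence}
Let $\bv,\bw$ be primitive vectors of degree at most $\eps Q$, with
levels $P$ and $P'$, where $240\le P<P'\le\infty$. Put
\[
 \zeta=\frac{(\vy_Q\cdot\bv)^{1/P}}{(\bw\times\bv)\cdot\bx},
\]
and assume that $\sigma(\zeta)\le8\eps Q/P$.
\begin{enumerate}
\item If $P'=\infty$, then $Q$ is a power of $P$.
\item If $P'<\infty$, then $\zeta=\zeta'H^{P-1}$, where $H$ is a form
and $\sigma(\zeta')\le7\eps Q/P'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\kappa_j=Q/P^j$, and let $\bw_j=\bw^{[1/P^j]}$ for $P^j\le P'$.
We construct primitive tensors $V_j$, of order $j$ and degree $d_j$,
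and functions $\zeta_j$ such that
\begin{equation}
\label{eq:recurrence}
 \vy_{\kappa_j}\cdot V_j=\zeta_j\,B_j\cdot\bx,\qquad
 B_j=\bw_{j-1}\times V_j^{[P]}.
\end{equation}
Start with $V_1=\bv^{[1/P]}$ and $\zeta_1=\zeta$.
Suppose that $P^j<\min(P',Q)$ and that
\begin{equation}
\label{eq:induction}
 \lev V_j=1,\qquad d_j\le1.15\,\eps\kappa_j,\qquad
 \sigma(\zeta_j)\le8\eps\kappa_j.
\end{equation}
Suppose also that, for $2\le i\le j$, the left rank of $V_i$ and the
right rank of $B_i$ are at least two. All of this holds for $j=1$.

\smallskip
\emph{Step 1: construction of $V_{j+1}$.}
The entries of $\vy_{\kappa_j}$ are $p$-th powers and those of $B_j$
are $P$-th powers. Hence
$\vy_{\kappa_j}\cdot\partial\partial'(V_j/\zeta_j)=0$ for all partial
derivatives $\partial,\partial'$. A nonzero second derivative of
$V_j/\zeta_j$ would have height less than
$d_j+2\sigma(\zeta_j)<\kappa_j$, contrary to
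Lemma~\ref{lem:frobenius}(1). So the entries of
$S=\nabla(V_j/\zeta_j)$ are $p$-th powers.
By \eqref{eq:recurrence}, $V_j/\zeta_j$ has degree congruent to $1$
modulo $p$. Euler's identity and Lemma~\ref{lem:linear} give
\begin{equation}
\label{eq:S}
 S\cdot\bx=V_j/\zeta_j,\qquad \vy_{\kappa_j}\cdot S=B_j.
\end{equation}

If $S$ had right rank one, $V_j$ would be proportional to a tensor
of $p$-th powers. Thus its right rank is at least two. So is its
left rank: the two ranks agree for $j=1$, and for $j\ge2$ we use the
left rank of $V_j$. The height of $S$ is less than
$d_j+\sigma(\zeta_j)<\kappa_j/2$. Lemma~\ref{lem:level} and
\eqref{eq:S} now give
\begin{equation}
\label{eq:step}
 \kappa_j\ge P,\qquad \lev S\ge P.
\end{equation}
Let $V_{j+1}$ be primitive with $V_{j+1}^{[P]}$ proportional to $S$.
Both of its ranks are at least two, and $2d_{j+1}<\kappa_{j+1}$.
We have $V_{j+1}^{[P]}\cdot\bx=h_jV_j$, where $h_j$ is a squarefree
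form of degree at most $2d_{j+1}$ by Lemma~\ref{lem:linear}.
Consequently
\begin{equation}
\label{eq:Bx}
 B_{j+1}\cdot\bx=h_j\,\bw_j\times V_j,\qquad
 B_j=(\bw_j\times V_j)^{[P]}.
\end{equation}
Substituting $S=V_{j+1}^{[P]}/(h_j\zeta_j)$ in \eqref{eq:S} gives
\eqref{eq:recurrence} for $j+1$, with
\begin{equation}
\label{eq:zeta}
 \zeta_j=\zeta_{j+1}^P\,h_j^{P-1}.
\end{equation}

\smallskip
\emph{Step 2: the right rank of $B_{j+1}$.}
Suppose that it is one, so that $B_{j+1}$ is the tensor product of a
primitive tensor $Z$ and a vector. By \eqref{eq:recurrence} and
\eqref{eq:Bx}, $Z$ is proportional to both
$\vy_{\kappa_{j+1}}\cdot V_{j+1}$ and $\bw_j\times V_j$.
By Lemma~\ref{lem:level}, $\lev Z$ is finite and at most
$\lev V_{j+1}$. On the other hand, the definition of $B_{j+1}$ gives
$\lev Z\ge\min(\lev\bw_j,P\lev V_{j+1})$. Therefore
\begin{equation}
\label{eq:levels}
 1<\lev\bw_j\le\lev Z<P\lev V_{j+1}.
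\end{equation}

If $j=1$, then $Z\cdot V_1=0$, so $Z\cdot V_2^{[P]}\cdot\bx=0$.
Taking the gradient gives $Z\cdot V_2^{[P]}=0$. Hence $Z$ is
proportional to the cross product of two columns of $V_2^{[P]}$,
contrary to \eqref{eq:levels}.

Let $j\ge2$, and let $\bu$ and $V'$ be the $(\lev\bw_j)$-th roots of
$\bw_j$ and $V_{j+1}^{[P]}$. By \eqref{eq:levels}, $\bu$ has level
one and the entries of $V'$ are $p$-th powers. Write
$\bu\times V'=Z'\otimes\bz$. As $V'$ has right rank at least two,
there is a vector $\bc$ with $\bz\cdot\bc=0$ and $V'\cdot\bc\ne0$.
Then $V'\cdot\bc=\bu\otimes Y$ for some $Y\ne0$. Differentiating
$\bu\times V'=Z'\otimes\bz$ and then contracting with $\bc$ gives
\[
 (\partial\bu\times\bu)\otimes Y=(\partial\bz\cdot\bc)\,Z'.
\]
The left side is nonzero for some $\partial$. Thus $Z'$, and with it
$\bw_j\times V_j$, has left rank one. By \eqref{eq:Bx} the same
holds for $B_j,B_{j-1},\ldots,B_2$. But $B_2$ is a matrix of rank at
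least two.

Hence $B_{j+1}$ has right rank at least two. If $\kappa_{j+1}>1$,
it follows that $\lev V_{j+1}=1$. Otherwise $B_{j+1}\cdot\bx$ would
be proportional to a tensor of $p$-th powers, and its gradient
$B_{j+1}$ would have right rank one.

\smallskip
\emph{Step 3: the estimates.}
From $Pd_{j+1}+1=d_j+\deg h_j$ we obtain
\[
 d_{j+1}\le\frac{d_j}{P-2}\le1.2\,\eps\kappa_{j+1},\qquad
 \deg B_{j+1}\le2.2\,\eps\kappa_j.
\]
The zeros of $\zeta_{j+1}$ divide $\vy_{\kappa_{j+1}}\cdot V_{j+1}$.
They have total degree at most $2d_{j+1}$, by
Lemma~\ref{lem:frobenius}(2). The poles divide $B_{j+1}\cdot\bx$, and
the entries of $B_{j+1}$ are $\min(P,P'/P^j)$-th powers.
Lemma~\ref{lem:linear} gives
\begin{equation}
\label{eq:support}
 \sigma(\zeta_{j+1})\le\frac{7\eps Q}{\min(P^{j+1},P')}.
\end{equation}

Assume that $P^{j+1}<P'$. We must recover the constant $1.15$ in
\eqref{eq:induction}. Put
\[
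 E_i=\sum_\Gamma\max(0,-\ord_\Gamma\zeta_i-1)\deg\Gamma.
\]
Since $h_i$ is squarefree, \eqref{eq:zeta} gives $E_{i+1}\le E_i/P$.
The denominator of $\zeta$ gives $E_1\le\deg\bv+\deg\bw$. Thus
\[
 -\deg\zeta_{j+1}\le\frac{\deg\bv+\deg\bw}{P^j}+\sigma(\zeta_{j+1}).
\]
Comparing degrees in \eqref{eq:recurrence}, we find
\[
 (P-1)d_{j+1}
 =\kappa_{j+1}-1-\frac{\deg\bw}{P^j}-\deg\zeta_{j+1}
 \le(22+P+7)\,\eps\kappa_{j+1}.
\]
For $P\ge240$ this yields $d_{j+1}\le1.15\,\eps\kappa_{j+1}$.

\smallskip
The construction therefore continues as long as $P^j<\min(P',Q)$.
If $P'=\infty$, then \eqref{eq:step} shows that it ends with
$\kappa_j=1$, which is (1). If $P'<\infty$, then $P'<Q$, and it ends
at the first $j$ with $P^j\ge P'$. Now (2) follows from
\eqref{eq:zeta} and \eqref{eq:support}.
\end{proof}

\section{Extension of a covering to the plane}
\label{sec:extension}

\subsection{Pencils and tangent lines}

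The following lemma is known; compare \cite{GR1991,Lazarsfeld1997}.
We include a proof valid in every characteristic.

\begin{lemma}
\label{lem:pencil}
A nonconstant function $f$ on $\HH_Q$ with $\deg f<(N^2-1)/4$ is a
ratio of two forms of degree $d<N/2$, where $d(N-d)\le\deg f$.
\end{lemma}
\begin{proof}
Let $E$ be the pole divisor of $f$, let $H$ be a line section, and
put $j=\lceil(N-3)/2\rceil$. The map
$\LL(jH)^2\to\LL(jH+E)$, $(g_0,g_1)\mapsto fg_0-g_1$, has kernel
isomorphic to $\LL(jH-E)$. If this is zero, then so is
$\LL((N-3-j)H-E)$, and the Riemann--Roch theorem gives
\[
 \deg f\ge(j+1)(j+2)-jN+\frac{N(N-3)}2\ge\frac{N^2-1}4.
\]
Hence $f$ is a ratio of coprime forms of some degree $d\le j$.
Their common divisor on $\HH_Q$ has degree $dN-\deg f$, and this is
at most $d^2$ by B\'ezout's theorem.
\end{proof}

Set $c=1$ and $\KK=\kb(a,b)$. For $f\in\KK$ and
$\xi=(\xi_1,\xi_2)$, define forms $D_jf$ of degree $j$ in $\xi$ by
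\[
 f(a+s\xi_1,b+s\xi_2)=\sum_{j\ge0}D_jf(\xi)s^j.
\]
If the affine zeros and poles of $f$ lie on a curve $E=0$ of degree
at most $\rho$, then, for $j\ge1$, $E^jD_jf/f$ is a polynomial of
degree less than $j\rho$ in $a,b$.

\begin{lemma}
\label{lem:tangent}
\begin{enumerate}
\item If $f\in\KK$ vanishes on $\HH_Q$, then so does $D_jf(1,a^Q)$
for $j<Q$.
\item Let $R(a,b,\xi)$ be a polynomial, homogeneous in $\xi$ and of
degree less than $Q$ in $a,b$. If it vanishes on $\HH_Q$ for
$\xi=(1,a^Q)$, then $R=0$.
\item If $f\in\KK^*$ is constant on $\HH_Q$ and its affine zeros and
poles lie on a curve of degree at most $Q$, then $f$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $F(a+s,b+a^Qs)\equiv F(a,b)\pmod{s^Q}$.
For (2), the monomial $a^{i+Ql}b^j$ has pole order $Q^2l+Q(i+j)+j$
at infinity. These orders are distinct for $i+j<Q$.
For (3), suppose that $f$ is not constant. After extracting $p$-th
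roots we may assume that $D_1f\ne0$. Parts (1) and (2), applied to
the numerator of $D_1f/f$, give a contradiction.
\end{proof}

\subsection{The moving triangle}

For vectors $\bv_1,\bv_2,\bv_3$, with indices taken modulo three, put
\begin{equation}
\label{eq:triangle}
 \Delta=\det(\bv_1,\bv_2,\bv_3),\qquad
 W_i=(\bv_{i+1}\times\bv_{i+2})\cdot\bx,\qquad
 U_i=(\vy_Q\cdot\bv_i)\,W_i.
\end{equation}
Cramer's rule gives
\begin{equation}
\label{eq:Cramer}
 \Delta\bx=\sum_iW_i\bv_i,\qquad U_1+U_2+U_3=\Delta F.
\end{equation}
Write $(\chi_1,\chi_2,\chi_3)=(1,-A,A-1)$.

\begin{proposition}
\label{prop:triangle}
Suppose that $\gamma\ge240$ and that $\HH_Q$ covers $T_L$ over $\kb$.
Then there are linearly independent primitive vectors
$\bv_1,\bv_2,\bv_3$, of degree at most $\eps Q$ and level greater
than one, such that
\begin{equation}
\label{eq:Kummer}
 \sum_i\chi_i\ord_\Gamma U_i\equiv0\pmod L
 \qquad\text{for every }\Gamma.
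\end{equation}
\end{proposition}
\begin{proof}
Since $\HH_Q$ is defined over $\F_p$, we may remove a power of
Frobenius and assume that the covering is separable, say of degree
$\nu$. Note that $Q\ge A\ge240$. Put $\rho=Q/44$.

\smallskip
\emph{Step 1: extension of the monomials.}
Lemma~\ref{lem:monomials} and \eqref{eq:genus} give
$2g(T_L)-2\ge0.995L$, so $\nu\le N(N-3)/(0.995L)$.
The monomials attached to the basis in Lemma~\ref{lem:monomials} have
degree at most $L/180$. Their pullbacks thus have degree less than
$N(N-3)/179$. In Lemma~\ref{lem:pencil} we get first $d<2N/179$ and
then $d<Q/177$. Extend these two pullbacks to $\KK$ as in that
lemma, and all other monomials multiplicatively.
We obtain extensions $u_1$ of $t$ and $u_3$ of $1-t$ such that
\begin{equation}
\label{eq:power}
 u_1u_3^{A-1}\text{ is an $L$-th power in }\KK.
\end{equation}
Their affine zeros and poles lie on a reduced curve $E=0$ of degree
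less than $4Q/177<\rho$. Put $u_2=-1$. Then $u_1+u_2+u_3$ vanishes
on $\HH_Q$.

\smallskip
\emph{Step 2: the Jacobian.}
A logarithmic derivative is a linear combination of the forms
$d\Gamma/\Gamma$. Hence
\[
 \frac{du_1}{u_1}\wedge\frac{du_3}{u_3}=\frac JE\,da\wedge db
\]
for a polynomial $J$ of degree less than $\rho$. Suppose that $J=0$.
Since $dt\ne0$ on $\HH_Q$, we have $du_3/u_3=\varphi\,du_1/u_1$.
Here $\varphi$ is a ratio of polynomials of degree less than $\rho$,
and it restricts to $-t/(1-t)$. By Lemma~\ref{lem:tangent}(3),
$\varphi u_3/u_1=-1$ and $(1-\varphi)u_3=1$ in $\KK$.
Thus $u_1+u_3=1$, and \eqref{eq:power} gives a nonconstant rational
map from $\PP^2$ to $T_L$. This is impossible, so $J\ne0$.

\smallskip
\emph{Step 3: linearity over $\KK^p$.}
For $j=2,3$, apply Lemma~\ref{lem:tangent}(1) and (2) to
\[
 \frac{E^{j+1}}{u_1u_3}\bigl(D_1u_1\,D_ju_3-D_1u_3\,D_ju_1\bigr).
\]
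Since $4\rho<Q$, it is zero. The linear forms $D_1u_1$ and $D_1u_3$
are independent. There are therefore a linear form $\theta$ and a
quadratic form $\psi$ over $\KK$ with
\begin{equation}
\label{eq:theta}
 D_2u_i=\theta D_1u_i,\qquad D_3u_i=\psi D_1u_i\qquad(i=1,2,3).
\end{equation}
The affine poles of $\theta$ lie on $EJ=0$.
Write $\partial_\xi$ for the derivative in the direction $\xi$.
The derivative of $D_{j+1}u$ with respect to its argument $\xi$, in
the direction $\xi'$, is $\partial_{\xi'}D_ju(\xi)$. Applying this to
\eqref{eq:theta} gives
\begin{align*}
 \partial_{\xi'}\partial_\xi u_i
 &=\theta(\xi')\partial_\xi u_i+\theta(\xi)\partial_{\xi'}u_i,\\
 \partial_{\xi'}\bigl(\theta(\xi)\partial_\xi u_i\bigr)
 &=\psi'(\xi,\xi')\partial_\xi u_i+\psi(\xi)\partial_{\xi'}u_i,
\end{align*}
where $\psi'$ is the polar form of $\psi$. Substitute the first
equation in the second. As $J\ne0$, we may compare the coefficients
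of $\partial_{\xi'}u_i$ and $\partial_\xi u_i$. We obtain
$\psi=\theta^2$ and
$\partial_{\xi'}\theta(\xi)=\theta(\xi)\theta(\xi')$.

Take $h=1$ if $\theta=0$, and otherwise let $h$ be the inverse of a
nonzero coefficient of $\theta$. Then $D_1h=-h\theta$. After
multiplying $h$ by a power of $F^p$, we may assume that it is a unit
along $\HH_Q$. The identities above show that all second partial
derivatives of $hu_i$ vanish. Hence
\[
 hu_i=\bg_i\cdot(a,b,1),\qquad \bg_i\in(\KK^p)^3,
\]
where the first two entries of $\bg_i$ are the partial derivatives
of $hu_i$. The determinant of the $\bg_i$ is $\pm h^3u_1u_3J/E$,
which is a unit along $\HH_Q$.

For $p=2$ we need slightly more. Write $\bg_i=\mathbf f_i^{[2]}$ and
fix a constant $\xi$. By \eqref{eq:theta}, $D_2(hu_i)=u_iD_2h$.
With $\lambda=D_2h(\xi)/h$, this reads
\[
 (\partial_\xi\mathbf f_i)^{[2]}\cdot(a,b,1)
 =\lambda\,\mathbf f_i^{[2]}\cdot(a,b,1).
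\]
So multiplication by $\lambda$ preserves the three-dimensional space
spanned by $1,a,b$ over the field of squares. Since $\lambda$ has
degree at most two over that field, it is a square. It follows that
$\partial_\xi\mathbf f_i=\sqrt\lambda\,\mathbf f_i$, so $\bg_i$ is
proportional to a vector of fourth powers.

\smallskip
\emph{Step 4: the vectors.}
Let $\bv_i$ be the primitive homogeneous vector proportional to
$\bg_{i+1}\times\bg_{i+2}$. These vectors are independent, and their
levels are at least three. Let $(\alpha,\beta)$ and
$(\alpha',\beta')$ be the logarithmic gradients of $hu_{i+1}$ and
$hu_{i+2}$, and put $\Omega=\alpha\beta'-\alpha'\beta$.
Then $\bv_i$ is proportional to
\[
 (\beta-\beta'+a\Omega,\ \alpha'-\alpha+b\Omega,\ \Omega).
\]
As in Step~2, multiplication by $EJ$ turns these entries into
polynomials of degree less than $2\rho=\eps Q$.

The function $(\sum\bg_i)\cdot(a,b,1)$ vanishes on $\HH_Q$. Taking
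its gradient shows that $\sum\bg_i$ restricts to a nonzero multiple
of $\vy_Q$ there. Since
\[
 \Delta\,\bg_i
 =\Bigl(\bv_i\cdot\sum_j\bg_j\Bigr)\,\bv_{i+1}\times\bv_{i+2},
\]
the functions $U_iu_2/(U_2u_i)$ equal $1$ on $\HH_Q$.
The affine zeros and poles of each lie on a curve of degree at most
\[
 \rho+2(2\eps Q+1)+\tfrac23(1+\eps)Q<Q.
\]
By Lemma~\ref{lem:tangent}(3), they equal $1$ in $\KK$.
Now \eqref{eq:Kummer} follows from \eqref{eq:power}.
\end{proof}

\section{Non-covering by the Hermitian curve}
\label{sec:noncover}

In this section we assume \eqref{eq:range}, that $L\nmid N$, and that
$\HH_Q$ covers $T_L$ over $\kb$. We shall prove that $r\mid n$.

Since $m\mid N$, we have $e>1$. Thus $\chi_1,\chi_2$ are units
modulo $L$, while $\chi_3$ is a nonunit of additive order $m>2$.
The condition $k=\F_p(\mu_m)$ implies that
\begin{equation}
\label{eq:primitive}
 p^s\equiv\pm1\pmod m\quad\Longrightarrow\quad
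 p^s\text{ is a power of }Q.
\end{equation}
Take $\bv_i$ as in Proposition~\ref{prop:triangle}, and put
$P_i=\lev\bv_i$. Define forms $C_i$ by
$\vy_Q\cdot\bv_i=C_i^{\min(P_i,Q)}$. If $P_i=\infty$, then $C_i$ is
linear. Otherwise Lemma~\ref{lem:frobenius}(3) shows that its
multiple factors have total degree at most $2\eps Q/P_i$, and its
simple factors have total degree at least $(1-3\eps)Q/P_i$.

\subsection{The smallest level}

\begin{lemma}
\label{lem:components}
Let $\Gamma\nmid\Delta$.
\begin{enumerate}
\item $\Gamma$ divides at most one $C_i$. If it divides none, then
$\Gamma\nmid W_1W_2W_3$.
\item If $P_i<\infty$ and $\ord_\Gamma C_i=1$, then $i=1$, $P_1=A$
and $\ord_\Gamma W_2=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $\Gamma$ divides no $\bv_i\times\bv_j$ with $i\ne j$.
By Lemma~\ref{lem:frobenius}(2) it divides at most one $C_i$, and
by Lemma~\ref{lem:linear} we have $\ord_\Gamma W_i\le1$.
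By \eqref{eq:Cramer}, it does not divide all three $W_i$.
The sum $\sum\chi_i\ord_\Gamma W_i$ equals $\chi_j$ if $\Gamma$
divides only $W_j$, and $-\chi_j$ if it divides the other two.
So (1) follows from \eqref{eq:Kummer}.

In (2), the same congruence gives $P_i\chi_i\pm\chi_j\equiv0\pmod L$
for some $j$, with the sign just described. As $1<P_i<Q$,
\eqref{eq:primitive} excludes $j=i$. Since $\chi_3$ is the only
nonunit, $\{i,j\}=\{1,2\}$. If $i=2$, then $P_2A\equiv\pm1\pmod L$.
By \eqref{eq:primitive}, $P_2A=Q$. The sign is then negative, and
$L\mid N$, which we have excluded. Hence $i=1$ and
$P_1\equiv\pm A\pmod L$. By \eqref{eq:primitive} again, $P_1=A$ and
the sign is positive.
\end{proof}

\begin{proposition}
\label{prop:smallest}
If all the $\bv_i$ are constant, then $r=n$. Otherwise
\[
 P_1=A<\min(P_2,P_3),\qquad \sigma(C_1/W_2)\le7\eps Q/A.
\]
\end{proposition}
\begin{proof}
In the constant case, $W_1,W_2,W_3$ are three distinct lines, and so
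are $C_1,C_2,C_3$. Taking $\Gamma=W_2$ in \eqref{eq:Kummer} gives
$Q\chi_i+\chi_2\equiv0\pmod L$ for some $i$. We have $i\ne3$ since
$\chi_3$ is a nonunit, and $i\ne2$ since $L\nmid N$. Thus
$Q\equiv A\pmod L$, and \eqref{eq:primitive} gives $Q=A$.

Otherwise let $P_i$ be the smallest level. Then $\Delta$ is a
$P_i$-th power, so $\sigma(\Delta)\le3\eps Q/P_i$. Some simple factor
of $C_i$ therefore does not divide $\Delta$, and
Lemma~\ref{lem:components} gives $i=1$ and $P_1=A$.

By the same lemma, a zero or pole of $C_1/W_2$ divides $\Delta$, or
is a multiple factor of some $C_i$, or is a line $C_i$ with
$P_i=\infty$. The contributions of $\Delta$ and $C_1$ are at most
$3\eps Q/A$ and $2\eps Q/A$. Each of $C_2,C_3$ contributes at most
$\eps Q/A$, because $P_2,P_3\ge2A$ and $A\le\deg\bv_1\le\eps Q$.
\end{proof}

\subsection{The third vertex}

\begin{proposition}
\label{prop:constant}
The vector $\bv_3$ is constant.
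\end{proposition}
\begin{proof}
Suppose that $P_3<\infty$, and put $\kappa=Q/P_3$.
By Proposition~\ref{prop:smallest}, we may apply
Proposition~\ref{prop:recurrence}(2) to $(\bv_1,\bv_3)$. There is thus
a set $\Sigma_1$ of irreducible forms, of total degree at most
$7\eps\kappa$, outside which $\ord_\Gamma(C_1/W_2)$ is a nonnegative
multiple of $A-1$. Modulo $e$, condition \eqref{eq:Kummer} says that
\begin{equation}
\label{eq:mod-e}
 \ord_\Gamma U_1\equiv\ord_\Gamma U_2\pmod e.
\end{equation}
Since $A\equiv1\pmod e$, it follows that
\begin{equation}
\label{eq:second}
 \ord_\Gamma W_1\equiv\ord_\Gamma(\vy_Q\cdot\bv_2)\pmod e
 \qquad(\Gamma\notin\Sigma_1).
\end{equation}

Suppose that $P_2<P_3$. Remove $\Sigma_1$, the multiple factors of
$C_2$ and the common factors of $\bv_2\times\bv_3$. For the
remaining $\Gamma$, both $W_1$ and $C_2$ have order $0$ or $1$, and
these orders agree by \eqref{eq:second}. Hence
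\[
 \sigma(C_2/W_1)\le7\eps\kappa+4\eps Q/P_2\le8\eps Q/P_2.
\]
Proposition~\ref{prop:recurrence}(2) then applies to $(\bv_2,\bv_3)$
as well. It gives a set $\Sigma_2$, of total degree at most
$7\eps\kappa$, outside which $\ord_\Gamma(C_2/W_1)\ge0$.
If $P_2\ge P_3$, let $\Sigma_2$ be empty.

The $\Gamma$ with $\ord_\Gamma\Delta\ge P_3$ have total degree at
most $3\eps\kappa$. As $20\eps<1$, we can choose a simple factor
$\Gamma$ of $C_3$, outside $\Sigma_1\cup\Sigma_2$, such that
$l=\ord_\Gamma\Delta<P_3$. Lemma~\ref{lem:components}(2) shows that
$l>0$.

We claim that $\Gamma\nmid U_1U_2$. For $i=1,2$, let $\Gamma^{l_i}$
be the largest power of $\Gamma$ dividing $\bv_3\times\bv_i$, so that
$l_i\le l<P_3$. By Lemma~\ref{lem:frobenius}(2), it is also the
largest power dividing $\vy_Q\times(\bv_3\times\bv_i)$.
Since $\ord_\Gamma(\vy_Q\cdot\bv_3)=P_3$, identity \eqref{eq:triple}
gives $\ord_\Gamma(\vy_Q\cdot\bv_i)=l_i$. Therefore
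\[
 l_1/A=\ord_\Gamma C_1\ge\ord_\Gamma W_2\ge l_1,
\]
and $\Gamma\nmid C_1W_2$. If $P_2<P_3$, the same argument gives
$l_2=0$. If $P_2\ge P_3$, then $l_2$ is a multiple of $P_3$ and is
again zero. So $\Gamma\nmid C_2$ and $\ord_\Gamma W_1\le1$.
By \eqref{eq:second}, $\Gamma\nmid W_1$. This proves the claim.

By \eqref{eq:mod-e}, we can write $U_1=-HX^e$ and $U_2=HY^e$ with
forms $H,X,Y$. The form
\[
 H(Y^e-X^e)=\Delta F-U_3
\]
has order $l$ along $\Gamma$. Since $p\nmid e$ and $\Gamma\nmid HXY$,
we may rescale $X$ by a root of unity so that $Y-X=\Gamma^lZ$ for a
form $Z$. With $\Delta'=\Delta/\Gamma^l$ and $\Theta=HY^{e-1}$, we get
\[
 e\,\Theta Z\equiv\Delta'F\pmod\Gamma,\qquad
 \Theta Y=(\vy_Q\cdot\bv_2)W_2.
\]
Consider divisors on the normalization of the curve $\Gamma=0$.
There $\vy_Q\cdot\bv_3=0$, so Cramer's rule gives
\[
 W_1\vy_Q=(\vy_Q\cdot\bv_2)\,\bv_3\times\bx+F\,\bv_2\times\bv_3.
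\]
As $\vy_Q$ has no zero, the common part of $\dv F$ and
$\dv(\vy_Q\cdot\bv_2)$ is at most $\dv W_1$. It follows that
$\dv\Theta\le\dv(\Delta'W_1W_2)$. Since $e\ge2$, comparison of
degrees yields
\[
 \frac{N+\deg\Delta}2=\frac{\deg U_2}2\le\deg\Theta
 \le\deg\Delta+4\eps Q+2.
\]
Thus $N\le11\eps Q+4=Q/2+4$, a contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\HH_Q$ covers $T_L$ and that $L\nmid N$.
If the three vectors are constant, then $r=n$. Otherwise
Propositions~\ref{prop:smallest} and~\ref{prop:constant} allow us to
apply Proposition~\ref{prop:recurrence}(1) to $(\bv_1,\bv_3)$.
Hence $Q$ is a power of $A$, that is, $r\mid n$.
The converse is Proposition~\ref{prop:covers}.
\end{proof}

\section{Quotients of small genus}
\label{sec:small}

It remains to verify \eqref{eq:range} for the three corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
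We have $k=\F_p(\mu_m)$ because $m>Q^{1/3}+1$. Suppose that
$(\alpha,\beta)\in\Lambda$ is nonzero of norm at most $239$.
Then $m$ divides $q^r\beta-\alpha$ and, since $m\mid N$, also
$\beta+q^{n-r}\alpha$. Both integers are nonzero. Hence
$m\le239(\sqrt Q+1)\le240\sqrt Q$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ABQ}]
Take $r=2$ and $L=(q^2-1)m$. The substitution $t=x^{q^2-1}$
identifies the curve with $T_L$ over $\kb$. Here $e=q^2-1$, so
$\gamma\ge240$ by Lemma~\ref{lem:monomials}. Since $n$ is odd, we
have $r\nmid n$ and $N\equiv q+1\pmod{q^2-1}$, whence $L\nmid N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
As $q>2$, Zsigmondy's theorem gives a prime $\ell$ modulo which $p$
has order $6\log_pq$. Let $\ell^{s_0}$ be the exact power of $\ell$
dividing $q^3+1$. For large $s$, put
\[
 n=3\ell^{s-s_0},\qquad L=(q^2-1)\ell^s.
\]
Then $\ell^s\mid N$, and $p$ has order $2n\log_pq$ modulo $\ell^s$.
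As $n$ is odd, $L\mid M$ and $L\nmid N$.

Let $n/2<r<n$ with $6\nmid r$. Then $r\nmid n$ and $\ell^s\mid m$, so
$k=\F_p(\mu_m)$. The powers $q^r$ are distinct modulo $\ell^s$.
A nonzero pair $(\alpha,\beta)$ of norm less than $240$ satisfies
$\alpha\equiv q^r\beta\pmod{\ell^s}$ for fewer than $240$ of them.
The number of $r$ with $\gamma<240$ is therefore bounded
independently of $s$. For large $s$ we can choose $r$ with
$\gamma\ge240$. By Theorem~\ref{thm:main}, $\HH_Q$ does not cover
$T_L$, and
\[
 g(T_L)<\frac L2=\frac{(q^2-1)\ell^{s_0}}6\,n.\qedhere
\]
\end{proof}

\end{document}
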